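\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\mye}{\mathsf{Mye}}
\newcommand{\Det}{\mathsf{Det}}
\newcommand{\ph}{\varphi}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Optimal Auctions for Impatient Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller faces several buyers who discount the future faster than she does, so she can use delay to screen them. Which mechanism maximizes her revenue? We answer this question for any number of buyers with independent values, any publicly known discount functions under which the seller is the more patient party, and any downward-closed feasibility constraint. Each buyer has a \emph{virtual value}, defined by a nonlinear version of Myerson's equation, that does not depend on the other buyers. The optimal revenue, over all equilibria of all dynamic mechanisms that buyers are free to leave, equals the expected maximum virtual welfare. A dominant-strategy auction attains it: each winner pays her bid rounded down to a random grid, and her delivery date depends on that price and on her bid. Virtual values can be computed efficiently, and no regularity is needed. As applications, we show that the best deterministic auction can lose a factor $\Theta(k^{1-\gamma})$, and no more, where $k$ is the support size and $\gamma$ is the ratio of the discount rates. We also prove a tight Bulow--Klemperer theorem for impatient buyers.
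\end{abstract}

\section{Introduction}

\citet{Stokey79} observed that a seller who discounts the future exactly as her customers do gains nothing by making them wait. \citet{LM85} showed that a more patient seller can gain. Later work optimized this gain within particular formats: price paths \citep{Wang01}, slow Dutch auctions \citep{Shneyerov14}, and auctions followed by price paths \citep{CEP19}. \citet*{DMSW23} then found that such restrictions can be very costly. With a single buyer, pricing curves are optimal among non-adaptive mechanisms, but adaptive lotteries can beat them by a factor close to the support size of the value distribution. Their work does not identify the optimal mechanism, and it does not treat competing buyers.

Three basic questions therefore remain. 1) What is the optimal auction when discounting is unequal? 2) Does the structure found by \citet{Myerson81} survive, with one virtual value per buyer and a dominant-strategy implementation? 3) How much is the optimal auction worth, compared with deterministic auctions or with recruiting more bidders?

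In our model, buyer $i$ gets utility $\delta_i(t)(v_i-p)$ from buying at date $t$ for price $p$, and the seller gets $\sigma(t)p$. The seller may commit to any randomized, interactive procedure. The one thing she cannot do is stop a buyer from leaving.

\paragraph{Our results.} We answer all three questions. For a buyer with discount function $\delta$, let
\begin{equation}\label{eq:ell}
\ell(r,c)=\sup_{t}\ \frac{\sigma(t)\,r-c}{\delta(t)}.
\end{equation}
Her virtual value $\ph$ is the solution, suitably ironed, of
\begin{equation}\label{eq:intro}
\E\big[\,\ell(r,\ph(v))\ \big|\ v\ge r\,\big]=0\qquad\text{for all prices } r .
\end{equation}
Under equal discounting $\ell(r,c)=r-c$, and \eqref{eq:intro} is the identity that defines Myerson's virtual value.

First, we prove that the optimal revenue is the expected maximum virtual welfare, and we give an explicit dominant-strategy auction that attains it (Theorem~\ref{thm:main}). Second, we compute $\ph$ for a distribution with $k$ support points using $O(k^2)$ one-dimensional maximizations. Third, we measure the value of the optimal auction in two ways.
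\begin{itemize}
\item Suppose that the seller's discount rate is $\gamma\in(0,1)$ times the buyers'. The worst-case gap between the optimal auction and deterministic auctions is $\Theta(k^{1-\gamma})$ (Theorem~\ref{thm:gap}). The gap is thus unbounded however slight the difference in patience.
\item Let $D=\sup_t\sigma(t)/\delta(t)$. The optimal auction for $n$ i.i.d.\ buyers earns no more than Myerson's static auction with $\lceil Dn\rceil$ buyers, and this number cannot be lowered (Theorem~\ref{thm:bk}).
\end{itemize}

\paragraph{Challenges and techniques.} Revenue equivalence fails in this setting. Incentive constraints determine payments discounted by $\delta$, the seller cares about payments discounted by $\sigma$, and feasibility constrains probabilities that are not discounted at all. Myerson's integration by parts therefore has no direct analogue.

Our upper bound uses the deviations in which a buyer imitates another type and leaves part of the way through. They force all types to buy discounted probability along one common schedule of marginal prices, leaving the seller free to choose only \emph{when} each unit is delivered. The function $\ell(r,c)$ is her best profit from one such unit when its price is $r$ and serving the buyer costs $c$.

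For the matching auction, we must give every winning bid the same discounted distribution of low prices, deliver each price at a date that depends on the bid, and still serve the winner with probability exactly one. These requirements form a Volterra integral equation. We show that it is the last-exit equation of an increasing Markov chain, and that the chain only jumps to prices at which \eqref{eq:intro} holds with equality. The path of the chain is the random grid.

\paragraph{Conceptual contribution and significance.} Deciding \emph{who} wins separates from deciding \emph{when and at what price}. As far as revenue is concerned, an impatient buyer acts in every market like an ordinary buyer with a different virtual value. Guarantees that are proved through virtual welfare, such as those from prophet inequalities, therefore carry over. Bayesian implementation, repeated communication, fees and subsidies add nothing to what a sealed-bid auction achieves. We assume throughout that discount functions are public and that all buyers are present at date $0$. Private patience and arrivals over time remain open.

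\paragraph{Related work comparison.} The closest work is \citet{DMSW23}, whose model is the case of one buyer, $\sigma\equiv1$ and a deadline. We take from them the requirement that a buyer can always decline to continue, and the use of equal-revenue distributions in lower bounds. \citet{CEP19} allow many buyers and a discounting seller, as we do. As \citet{DMSW23} point out, their auction is optimal among universally truthful mechanisms. Theorem~\ref{thm:gap} shows that deterministic auctions, and hence their mixtures, can be arbitrarily far from optimal. \citet{Wang01} and \citet{Shneyerov14} optimize price paths under regularity assumptions. To our knowledge, none of this literature identifies the optimal auction without a restriction on its format.

\paragraph{Additional related work.} \citet{BS16} treat buyers who arrive over time and share the seller's discount rate. \citet{CCV24} allow unequal discounting in a continuum market with anonymous mechanisms. \citet{Yang21} gives conditions under which delay is unprofitable when patience is private. In \citet{DG25}, random prices arise from risk aversion, whereas our buyers are risk neutral. Among our tools, the convex description of incentive constraints goes back to \citet{Rochet87}, and the view of virtual values as dual certificates follows \citet{CDW16}.

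\section{Preliminaries}\label{sec:prelim}

\subsection{Bayesian Setting for Impatient Buyers}

There are $n$ risk-neutral buyers with independent private values $v_i\ge0$, each with finite mean. The set of buyers who are served must belong to a downward-closed family $\F$. Trade takes place on a closed set of dates $\T\subseteq[0,\infty)$ that contains $0$. The discount functions $\sigma,\delta_1,\dots,\delta_n:\T\to(0,1]$ are public, continuous and nonincreasing, and they equal $1$ at date $0$. We make two assumptions.
\begin{enumerate}
\item[(A1)] The seller is the more patient party: each ratio $w_i=\sigma/\delta_i$ is nondecreasing.
\item[(A2)] If $\T$ is unbounded, then $\sigma(t)\to0$ as $t\to\infty$.
\end{enumerate}
Without (A1), revenue is unbounded: if $w_i(t)>w_i(t')$ with $t<t'$, the seller can charge $L/\delta_i(t)$ at $t$ and refund $L/\delta_i(t')$ at $t'$, for arbitrarily large $L$. Assumption (A2) excludes a seller who can wait forever.

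We drop the index $i$ when discussing one buyer. We write $\E[X;B]$ for $\E[X\mathbf 1_B]$ and $x_+$ for $\max\{x,0\}$.

\subsection{Dynamic Mechanisms}

A \emph{mechanism} is any game among the buyers, possibly with many rounds and with chance moves. Its outcome gives each buyer a service date $\tau$, or no service, and finitely many payments $p_t$ of either sign at dates $t\in\T$. The buyer's utility is $\delta(\tau)v-\sum_t\delta(t)p_t$, where the first term is $0$ if she is not served. The seller collects $\sum_t\sigma(t)p_t$ from her. We assume that equilibrium outcomes are measurable and that $\sum_t\sigma(t)|p_t|$ is integrable for every type.

Buyers are \emph{free to leave}. A buyer may stay out and get utility $0$. She may also follow any strategy through date $t$ and then quit. In that case her outcome through date $t$ is unchanged, and afterwards she receives and pays nothing. This class contains the adaptive lotteries of \citet{DMSW23}.

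Let $\opt$ be the supremum of expected revenue over all mechanisms and all their Bayes--Nash equilibria. Let $\mye$ be the same quantity when $\T=\{0\}$, which is the revenue of Myerson's auction.

\subsection{Virtual Values}

Define $\ell(r,c)$ by \eqref{eq:ell} for $r,c\ge0$, with $t$ ranging over $\T$. It may be $+\infty$ when $c=0$.

\begin{lemma}\label{lem:ell}
\begin{enumerate}
\item[(a)] The function $\ell$ is lower semicontinuous, nondecreasing in $r$ and nonincreasing in $c$, and $\ell(r,c)\ge r-c$.
\item[(b)] On $\{c>0\}$, the function $\ell$ is finite and continuous, and the supremum is attained. For $B,c_0>0$, the maximizers are uniformly bounded over $r\le B$ and $c\ge c_0$.
\item[(c)] For $c>0$, let $t^-(r,c)$ and $t^+(r,c)$ be the earliest and latest maximizers, and let $M^\pm=1/\delta(t^\pm)$. Then $M^-$ is lower semicontinuous and $M^+$ is upper semicontinuous. Moreover, $M^-$ is nonincreasing and right-continuous in $c$.
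\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $\ell$ is a supremum of monotone affine functions, one of which is $r-c$. If $\T$ is unbounded, all large $t$ satisfy $\sigma(t)B\le c_0/2$ and $\delta(t)\le\sigma(t)<1/2$. Such a date gives a value below $-c$, so it is not a maximizer. Berge's maximum theorem now gives (b) and the semicontinuity in (c). If $t$ and $t'$ are maximizers at $c<c'$, adding their optimality inequalities gives $1/\delta(t)\ge1/\delta(t')$. Finally, a nonincreasing lower semicontinuous function is right-continuous.
\end{proof}

\begin{definition}\label{def:vv}
A \emph{certificate} for a buyer is an integrable random variable $\psi\ge0$, jointly distributed with her value $v$, such that
\[
G_\psi(r):=\E[\ell(r,\psi);\,v\ge r]\le0\qquad\text{for all } r\ge0 .
\]
A \emph{virtual value function} is a nondecreasing, right-continuous function $\ph$ on $[0,\infty)$ with $0\le\ph(x)\le x$ such that
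\begin{enumerate}
\item[(i)] $\ph(v)$ is a certificate, and
\item[(ii)] $G_{\ph(v)}(r)=0$ at every \emph{threshold}, meaning every point $r=\min\{x:\ph(x)\ge c\}$ with $c>0$.
\end{enumerate}
We abbreviate $G_{\ph(v)}$ to $G$.
\end{definition}

The definition involves neither $\F$ nor the other buyers. If $\delta=\sigma$ or $\T=\{0\}$, then $\ell(r,c)=r-c$ and $\ph$ is the positive part of Myerson's ironed virtual value.

\begin{theorem}[Main theorem]\label{thm:main}
Every buyer has a virtual value function $\ph_i$, and $\ph_i(v_i)$ is almost surely unique. The optimal revenue is
\[
\opt=\E\Big[\max_{S\in\F}\ \sum_{i\in S}\ph_i(v_i)\Big].
\]
It is attained by a sealed-bid auction in which losers pay nothing and each winner makes one payment, on delivery, of at most her bid. For every profile of the other bids, bidding truthfully and staying maximizes a buyer's expected utility. This remains true if she may refuse the sale after seeing its date and price.
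\end{theorem}

Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:auction} constructs the auction and computes virtual values for finite supports. Section~\ref{sec:general} proves their existence in general.

\section{Virtual Welfare Bounds the Revenue of Every Mechanism}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $\psi_1,\dots,\psi_n$ be certificates, with the pairs $(v_i,\psi_i)$ independent of one another and of the randomness of play. In any equilibrium of any mechanism, the revenue from buyer $i$ is at most $\E[\psi_i;\ i\text{ is served}]$. Consequently, $\opt\le\E[\max_{S\in\F}\sum_{i\in S}\psi_i]$.
\end{theorem}

Fix an equilibrium and a buyer. For the equilibrium strategy of her type $v$, let
\[
A_v(t)=\E[\delta(\tau);\,\tau\le t],\qquad Q_v(t)=\E\Big[\sum_{s\le t}\delta(s)p_s\Big].
\]
The expectations are over the other buyers' values and all randomness of play. Write $A_v=A_v(\infty)\in[0,1]$ and $Q_v=Q_v(\infty)$. Let $y(v)$ be the probability that type $v$ is served, and let $R(v)$ be the seller's expected revenue from this type.

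We first show that all types face one schedule of marginal prices.

\begin{lemma}\label{lem:marginal}
There is a nondecreasing function $\pi:[0,1]\to[0,\infty]$ such that, for every type $v$,
\begin{enumerate}
\item[(a)] $\pi(a)\le v$ for $a<A_v$, and $\pi(a)\ge v$ for $a\ge A_v$;
\item[(b)] $Q_v\le\int_0^{A_v}\pi(a)\,da$, and $Q_v-Q_v(t)\le\int_{A_v(t)}^{A_v}\pi(a)\,da$ for every $t$.
\end{enumerate}
In particular, the set of types $\{v:A_v>a\}$ is either $\{v\ge\pi(a)\}$ or $\{v>\pi(a)\}$.
\end{lemma}
\begin{proof}
For $z\ge0$ and $a\in\mathbb R$, define
\[
U(z)=\max\Big\{0,\ \sup_{v,\ t\le\infty}\big(zA_v(t)-Q_v(t)\big)\Big\},\qquad P(a)=\sup_{z\ge0}\big(az-U(z)\big).
\]
A buyer with value $z$ who imitates type $v$ and quits after date $t$ gets $zA_v(t)-Q_v(t)$, since values are independent. In equilibrium, therefore, $U(v)=vA_v-Q_v$ for every type $v$. The function $U$ is $1$-Lipschitz and hence finite.

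The function $P$ is convex and nondecreasing, and $P(0)\le0$. The definition of $U$ gives $Q_v(t)\ge P(A_v(t))$ for all $t\le\infty$. Taking $z=v$ in the definition of $P$ gives $P(a)\ge Q_v+v(a-A_v)$ for all $a$. Hence $P(A_v)=Q_v$, and $v$ is a subgradient of $P$ at $A_v$.

Let $\pi$ be the right derivative of $P$, set to $\infty$ where $P$ is infinite. The subgradient property gives (a). On $(-\infty,A_v]$ the function $P$ is finite and $v$-Lipschitz, so its increments are integrals of $\pi$. Part (b) follows from $Q_v=P(A_v)$, $P(0)\le0$ and $Q_v(t)\ge P(A_v(t))$.
\end{proof}

\begin{lemma}\label{lem:profit}
For every type $v$ and every $c\ge0$,
\[
R(v)-c\,y(v)\le\int_0^{A_v}\ell(\pi(a),c)\,da .
\]
\end{lemma}
\begin{proof}
By (A1) and continuity, for each $\lambda\ge1$ the set $\{t\in\T:w(t)\le\lambda\}$ equals $\T\cap[0,t_\lambda]$ for some $t_\lambda\le\infty$. Since $\sigma=w\delta$ and $w(t)=1+\int_1^\infty\mathbf 1\{t>t_\lambda\}\,d\lambda$ on $\T$, we have
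\[
R(v)=Q_v+\int_1^\infty\big(Q_v-Q_v(t_\lambda)\big)\,d\lambda .
\]
For $a\in(0,A_v)$, let $t(a)=\min\{t:A_v(t)\ge a\}$, which lies in $\T$. Then $a>A_v(t_\lambda)$ holds exactly when $w(t(a))>\lambda$. Lemma~\ref{lem:marginal}(b) and Tonelli's theorem give
\[
R(v)\le\int_0^{A_v}\pi(a)\,w(t(a))\,da .
\]
We also have $y(v)=\int dA_v(t)/\delta(t)=\int_0^{A_v}da/\delta(t(a))$. Therefore
\[
R(v)-c\,y(v)\le\int_0^{A_v}\frac{\sigma(t(a))\,\pi(a)-c}{\delta(t(a))}\,da\le\int_0^{A_v}\ell(\pi(a),c)\,da .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Lemma~\ref{lem:profit} with $c=\psi$ and take expectations. Since $\ell(r,\psi)\ge-\psi$, we may exchange the integrals:
\[
\E[R(v)]-\E[\psi\,y(v)]\le\int_0^1\E\big[\ell(\pi(a),\psi);\,A_v>a\big]\,da .
\]
By Lemma~\ref{lem:marginal}, the event $\{A_v>a\}$ is $\{v\ge r\}$ or $\{v>r\}$ with $r=\pi(a)$, and it is empty if $r=\infty$. In the first case the integrand is $G_\psi(r)\le0$. In the second, Fatou's lemma bounds it by $\liminf_{r'\downarrow r}G_\psi(r')\le0$. Thus $\E[R(v)]\le\E[\psi\,y(v)]=\E[\psi;\text{ the buyer is served}]$. Summing over the buyers proves the last claim.
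\end{proof}

\section{Characterization of the Optimal Auction}\label{sec:auction}

The auction is Algorithm~\ref{alg:auction}. Its last steps involve only one winner at a time, and we analyze those first.

\begin{algorithm}[ht]
\DontPrintSemicolon
Collect bids $b_1,\dots,b_n$\;
Among feasible sets of buyers with positive virtual values, choose a set $S$ maximizing $\sum_{i\in S}\ph_i(b_i)$, breaking ties by a fixed order on sets\;
\ForEach{$i\in S$}{
Let $\theta$ be the infimum of the bids with which $i$ would have won\;
Draw the random grid $\theta=X_0<X_1<\cdots$ defined by \eqref{eq:chain}\;
Let $p$ be the largest grid point that is at most $b_i$\;
Serve $i$ at date $t_i^-(p,\ph_i(b_i))$ for the price $p$\;
}
\caption{The optimal auction. If $\ph_i(\theta)=0$, the offer is the limit given by Lemma~\ref{lem:limit}.}\label{alg:auction}
\end{algorithm}

\subsection{Selling to One Winner}

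Fix a buyer with virtual value function $\ph$. A \emph{winning set} is a nonempty set of bids of the form $\{\ph\ge c\}$ with $c>0$, or $\{\ph>c\}$ with $c\ge0$. An \emph{offer} is a pair $(t,p)$ of a date and a price.

\begin{proposition}\label{prop:winner}
For every winning set $W$, there is a truthful rule that makes a random offer with price at most $b$ to every bid $b\in W$, makes no offer to other bids, and earns at least $\E[\ph(v);\,v\in W]$.
\end{proposition}

Truthfulness, including the option to refuse, will follow from a simple criterion.

\begin{lemma}\label{lem:truthful}
Let $W$ be $[\theta,\infty)$ or $(\theta,\infty)$, and let $\mu$ be a finite measure on $[\theta,\infty)$. Suppose that bids outside $W$ get no offer. Suppose also that each bid $b\in W$ gets at most one random offer $(t,p)$, with
\begin{equation}\label{eq:common}
\E[\delta(t);\,p\in B]=\mu(B\cap[0,b])\qquad\text{for all Borel sets } B .
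\end{equation}
Then bidding truthfully and accepting is optimal, even if the buyer may refuse an offer after seeing it.
\end{lemma}
\begin{proof}
With value $z$, any bid and any refusal policy yield at most $\E[\delta(t)(z-p)_+]\le\int(z-r)_+\,d\mu(r)$. If $z\in W$, truthful play yields exactly this integral. If $z\notin W$, then $z\le\theta$ and the integral is $0$.
\end{proof}

Let $W$ be a winning set with $\theta=\inf W$, and assume for now that $\ph(\theta)>0$. For $\theta\le r\le b$, write $M(r,b)=M^-(r,\ph(b))$. By Lemma~\ref{lem:ell}, $M(r,b)$ is nonincreasing and right-continuous in $b$. We can therefore define a strictly increasing Markov chain by
\begin{equation}\label{eq:chain}
X_0=\theta,\qquad \Pr[X_{j+1}>b\mid X_j=r]=\frac{M(r,b)}{M(r,r)}\quad\text{for } b\ge r .
\end{equation}
The chain may jump to $\infty$, where it stops. Its law does not depend on the winner's bid. For any $B$, Lemma~\ref{lem:ell}(b) shows that the chance of jumping past $B$ in one step is bounded away from $0$ on $[\theta,B]$. Hence $[\theta,B]$ almost surely contains only finitely many grid points.

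\begin{lemma}\label{lem:tight}
Almost surely, every finite grid point $r$ satisfies $\E[\ell(r,\ph(v));\,v\in W,\ v\ge r]=0$.
\end{lemma}
\begin{proof}
Given $X_j=r$, realize $X_{j+1}$ as $\min\{b\ge r:M(r,b)\le\xi M(r,r)\}$, with $\xi$ uniform on $(0,1)$. Since $M(r,b)$ depends on $b$ only through $\ph(b)$, a finite $X_{j+1}$ satisfies $\ph(b)<\ph(X_{j+1})$ for every $b<X_{j+1}$. So $X_{j+1}$ is a threshold, it lies in $W$, and the expectation is $G(X_{j+1})=0$.

It remains to consider $r=\theta$. If $\theta\in W$, then $\theta$ is itself a threshold. Otherwise $W=\{\ph>c\}=(\theta,\infty)$ and $\ph(\theta)=c>0$. As $c'\downarrow c$, the thresholds $\theta'=\min\{\ph\ge c'\}$ tend to $\theta$ and stay above it. Each has $G(\theta')=0$, and dominated convergence gives $\E[\ell(\theta,\ph(v));v>\theta]=0$.
\end{proof}

\begin{lemma}\label{lem:grid}
Suppose that $\ph(\theta)>0$. Offer each bid $b\in W$ the price $p=\max\{X_j:X_j\le b\}$ at date $t^-(p,\ph(b))$. This rule satisfies \eqref{eq:common} and earns exactly $\E[\ph(v);\,v\in W]$.
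\end{lemma}
\begin{proof}
Define a measure on $[\theta,\infty)$ by $\mu(dr)=\sum_j\Pr[X_j\in dr]/M(r,r)$. The price is $X_j$ exactly when $X_j\le b<X_{j+1}$. So \eqref{eq:chain} gives
\begin{equation}\label{eq:lastexit}
\Pr[p\in dr]=M(r,b)\,\mu(dr)\quad\text{on }[\theta,b],\qquad\text{and hence}\qquad\int_{[\theta,b]}M(r,b)\,d\mu(r)=1 .
\end{equation}
Since $M\ge1$, the total mass of $\mu$ is at most $1$. The price $r$ comes with a date at which $\delta=1/M(r,b)$, so \eqref{eq:common} holds.

That date maximizes \eqref{eq:ell}, so it satisfies $\sigma(t)\,r\,M(r,b)=\ell(r,\ph(b))+\ph(b)M(r,b)$. Integrating against $\mu$, the revenue from bid $b$ is
\begin{equation}\label{eq:rev}
R(b)=\ph(b)+\int_{[\theta,b]}\ell(r,\ph(b))\,d\mu(r).
\end{equation}
The integral of $|\ell(r,\ph(b))|$ here equals $\E|\sigma(t)p-\ph(b)|\le b$, so Fubini's theorem applies:
\[
\E[R(v)-\ph(v);\,v\in W]=\int\E[\ell(r,\ph(v));\,v\in W,\ v\ge r]\,d\mu(r).
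\]
By Lemma~\ref{lem:tight}, the integrand vanishes $\mu$-almost everywhere.
\end{proof}

The only winning set not yet covered is $W=\{\ph>0\}=(\theta,\infty)$ with $\ph(\theta)=0$. This case does not arise for the step functions that we use for finite supports.

\begin{lemma}\label{lem:limit}
In the remaining case, there is a rule that satisfies \eqref{eq:common}, makes an offer to every $b\in W$ with probability one, and earns at least $\E[\ph(v);\,v\in W]$.
\end{lemma}
\begin{proof}
For large $j$, apply Lemma~\ref{lem:grid} to $W_j=\{\ph\ge1/j\}$. Call the resulting measures $\mu_j$ and the revenues $R_j(b)$, with $R_j=0$ outside $W_j$. Along a subsequence, $\mu_j$ converges vaguely to a measure $\mu$ on $[\theta,\infty)$. For $b'>b>\theta$, equation \eqref{eq:lastexit}, Lemma~\ref{lem:ell}(c) and the portmanteau theorem give
\[
\int_{[\theta,b')}M^-(r,\ph(b'))\,d\mu(r)\le1\le\int_{[\theta,b]}M^+(r,\ph(b))\,d\mu(r).
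\]
Letting $b'\downarrow b$ gives $\int_{[\theta,b]}M^-(r,\ph(b))\,d\mu(r)\le1$. So for some $\lambda=\lambda(b)\in[0,1]$, the measure $\big((1-\lambda)M^-+\lambda M^+\big)\,d\mu$ has mass exactly $1$ on $[\theta,b]$.

Draw the price from this measure, using the date $t^-$ on its first component and $t^+$ on its second. Then \eqref{eq:common} and \eqref{eq:rev} hold as before. The function $r\mapsto\ell(r,\ph(b))\mathbf 1\{r\le b\}$ is upper semicontinuous, because $\ell(b,\ph(b))\ge b-\ph(b)\ge0$. Hence $R(b)\ge\limsup_jR_j(b)$ for $b\in W$. Since $R_j(b)\le b$, the reverse Fatou lemma gives
\[
\E[R(v);\,v\in W]\ge\limsup_j\E[\ph(v);\,v\in W_j]=\E[\ph(v);\,v\in W].\qedhere
\]
\end{proof}

Lemmas~\ref{lem:truthful}, \ref{lem:grid} and~\ref{lem:limit} prove Proposition~\ref{prop:winner}.

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Virtual value functions exist by Propositions~\ref{prop:finite} and~\ref{prop:general} below. Theorem~\ref{thm:upper} with $\psi_i=\ph_i(v_i)$ gives the upper bound on $\opt$.

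For the lower bound, run Algorithm~\ref{alg:auction} and fix the bids of all buyers but $i$. Compare the best set containing $i$ with the best set avoiding $i$. This shows that the bids with which $i$ wins form a winning set or the empty set. Her offer is the one from Proposition~\ref{prop:winner} for that set, so truthful play is optimal for her. If a buyer refuses, the other offers stand, and the outcome is feasible because $\F$ is downward closed. By independence, the revenue from $i$ is at least $\E[\ph_i(v_i);\,i\in S]$. Summing over $i$ matches the upper bound.

For uniqueness, let $\ph$ and $\ph'$ be virtual value functions for the same buyer, and let $W=\{\ph\ge c\}$ with $c>0$. Apply Theorem~\ref{thm:upper}, with certificate $\ph'(v)$, to the rule of Proposition~\ref{prop:winner}. This gives $\E[\ph(v);v\in W]\le\E[\ph'(v);v\in W]$, and so $\E(\ph(v)-c)_+\le\E(\ph'(v)-c)_+$. By symmetry, equality holds for all $c>0$. Thus $\ph(v)$ and $\ph'(v)$ have the same law. Both are nondecreasing functions of $v$, so they agree almost surely.
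\end{proof}

The proof gives two more facts. Every optimal mechanism almost surely serves a set of maximum virtual welfare. Also, any allocation rule that is monotone in the virtual values, and serves only positive ones, can be implemented truthfully with revenue equal to its virtual welfare.

\subsection{Computationally Efficient Algorithm}

Let the support be $x_1<\dots<x_k$, with probabilities $f_1,\dots,f_k>0$. Algorithm~\ref{alg:vv} assigns virtual values from the top down, one block at a time. We extend its output to a right-continuous step function that is $0$ below $x_1$ and jumps only at support points.

\begin{algorithm}[ht]
\DontPrintSemicolon
$h\gets k$\;
\While{$h\ge1$}{
\ForEach{$j\le h$}{
$F_j\gets f_j+\dots+f_h$\quad and\quad $B_j\gets\sum_{l>h}f_l\,\ell(x_j,\ph(x_l))$\;
$c_j\gets\max\big\{0,\ \sup_{t\in\T}\big(\sigma(t)x_j+\delta(t)B_j/F_j\big)\big\}$\;
}
Let $j^*$ be the smallest index maximizing $c_j$\;
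Set $\ph(x_j)\gets c_{j^*}$ for $j^*\le j\le h$, and then $h\gets j^*-1$\;
}
\caption{Virtual values for a finite support}\label{alg:vv}
\end{algorithm}

\begin{proposition}\label{prop:finite}
Algorithm~\ref{alg:vv} outputs a virtual value function using $O(k^2)$ maximizations over $\T$. If $\T$ is finite and the input is rational, it runs in polynomial time.
\end{proposition}
\begin{proof}
Call $c=c_{j^*}$ the \emph{level} of a round. A round of level $0$ has $j^*=1$ and is the last, so every $B_j$ is finite. Let $g_j(z)=F_j\,\ell(x_j,z)+B_j$. By \eqref{eq:ell}, a number $z\ge0$ satisfies $g_j(z)\le0$ if and only if $z\ge c_j$. Thus $g_j(c)\le0$ for all $j\le h$, and by continuity $g_{j^*}(c)=0$ if $c>0$.

For $j$ in the new block, $G(x_j)=g_j(c)\le0$. For other $r$, either $r>x_k$ and $G(r)=0$, or $G(r)\le G(x_j)$, where $x_j$ is the first support point above $r$. This proves (i) in Definition~\ref{def:vv}.

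For $j<j^*$, the function $g_j$ of the next round has the same value at $c$ as the current one. The next level is therefore at most $c$, so $\ph$ is nondecreasing. Every threshold is the first point of a block of positive level, which proves (ii). Next, $B_j=0$ in the first round, and $B_j\le G(x_{h+1})\le0$ in later rounds. Hence $c\le x_{j^*}$, and so $\ph(x)\le x$.

There are at most $k$ rounds. Updating each $B_j$ and computing each $c_j$ takes one maximization per round. If $\T$ is finite, then once the maximizing dates are fixed, the levels solve a triangular linear system whose coefficients have polynomial bit length. By Cramer's rule, so do the levels.
\end{proof}

For finite $\T$ and finite supports, the whole auction thus runs in polynomial time, given an algorithm for finding a maximum-weight set in $\F$.

\begin{example}
\citet{DMSW23} consider one buyer with $v$ uniform on $\{100,101,102\}$, where $\sigma\equiv1$ and $\delta(T)=1/4$ at the deadline $T$. The best pricing curve earns about $100.583$, and they exhibit an adaptive lottery that earns about $100.639$. Algorithm~\ref{alg:vv} returns the virtual values $(99.3125,\ 100.75,\ 102)$. The optimal revenue is therefore $100.6875$ with one such buyer, and about $101.285$ with two competing for one item.
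\end{example}

\subsection{Implications for Uniform and Pareto Distributions}

\paragraph{Uniform values and a deadline.} Let $\T=[0,T]$, $\sigma\equiv1$ and $D=1/\delta(T)$. Then $\ell(r,c)=D(r-c)_+-(c-r)_+$. Equation \eqref{eq:intro} says that $r$ is the $\frac1{1+D}$-expectile \citep{NP87} of $\ph(v)$ given $v\ge r$, where Myerson's equation has the mean. For $v$ uniform on $[0,1]$,
\[
\ph(v)=\big(1-\kappa(1-v)\big)_+,\qquad\kappa=1+D^{-1/2},
\]
with $\ph=1$ above $1$. Indeed, before taking the positive part we have $G(r)=\frac{(1-r)^2}{2\kappa}\big(D(\kappa-1)^2-1\big)=0$ for $r\le1$. Taking the positive part can only lower $G$, and it leaves $G$ unchanged at thresholds.

With one item, the winner is the buyer with the smallest $\kappa_i(1-v_i)$, provided that it is below $1$. The auction thus favors less patient buyers. For one buyer with $\delta(t)=e^{-t}$, the optimal revenue is $1/(2+2e^{-T/2})$. It approaches the full surplus $1/2$ exponentially fast in $T$, whereas the best pricing curve earns $\frac12-\frac1{T+4}$ \citep{DMSW23}.

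\paragraph{Pareto values and a discounting seller.} Let $\T=[0,\infty)$, $\delta(t)=e^{-t}$ and $\sigma(t)=e^{-\gamma t}$ with $0<\gamma<1$. A winner with bid $b$ and price $p$ is served at date
\[
t^-(p,\ph(b))=\frac1\gamma\Big(\ln\frac{(1-\gamma)p}{\ph(b)}\Big)_+ .
\]
Suppose that $\Pr[v\ge r]=r^{-\alpha}$ for $r\ge1$, with $\alpha>1$. Since $\ell$ is homogeneous, $\ph(v)=\kappa v$ for $v\ge1$, where $\kappa\in(0,1)$ solves $\E[\ell(1,\kappa v)]=0$. For $\gamma=1/2$, we have $\ell(1,c)=1/(4c)$ when $c\le1/2$ and $\ell(1,c)=1-c$ otherwise. For $\alpha\le2$, integrating gives
\[
\kappa=\frac12\Big(\frac{\alpha(\alpha-1)}2\Big)^{1/(\alpha+1)} .
\]
The optimal revenue from one buyer is $\kappa\alpha/(\alpha-1)$. It diverges as $\alpha\downarrow1$, although Myerson's revenue stays equal to $1$.

\section{The Power of Randomization and of Competition}\label{sec:power}

Both results in this section use the following lower bound, which adapts the equal-revenue instance of \citet{DMSW23}.

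\begin{lemma}\label{lem:er}
Let $L>1$. Suppose that $v\le L^k$ and $\Pr[v\ge L^j]=CL^{-j}$ for $j=1,\dots,k$. For every $t\in\T$, there is a truthful rule that makes offers only to bids of at least $L$ and earns at least
\[
C\Big(1-\frac1L\Big)\,w(t)\,\frac{k}{k+1/\delta(t)} .
\]
\end{lemma}
\begin{proof}
Let $m=1/\delta(t)$ and $\eta=1/(k+m)$. For a bid $b\ge L$, let $j\le k$ be the largest index with $L^j\le b$. Offer $(t,L^j)$ with probability $m\eta$, and offer $(0,L^l)$ with probability $\eta$ for each $1\le l<j$. These probabilities sum to at most $1$. Condition \eqref{eq:common} holds with mass $\eta$ at each of $L,\dots,L^k$, so the rule is truthful. Index $j$ occurs with probability at least $CL^{-j}(1-1/L)$, and its offer at date $t$ earns $m\eta\,\sigma(t)L^j=\eta\,w(t)L^j$. Now sum over $j$.
\end{proof}

\subsection{Deterministic Auctions}

In a \emph{deterministic auction}, the other bids determine a menu of offers for each buyer, that is, a pricing curve. She gets her best offer or stays out. By the taxation principle, these are the deterministic, dominant-strategy, individually rational auctions with payment only on delivery. Let $\Det$ be the supremum of their revenues.

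\begin{theorem}\label{thm:gap}
Let $\T=[0,\infty)$, $\delta_i(t)=e^{-t}$ and $\sigma(t)=e^{-\gamma t}$ with $0<\gamma<1$. In every instance, $\mye\le\Det\le\mye/\gamma$. If all supports have at most $k$ points, then $\opt\le k^{1-\gamma}\,\mye$. Conversely, for every $k$ there is a one-buyer instance with $k$ support points in which $\opt\ge\frac\gamma4k^{1-\gamma}\,\Det$.
\end{theorem}
\begin{proof}
Myerson's auction is deterministic, so $\mye\le\Det$. Now take any deterministic auction, fix the bids of all buyers but $i$, and apply Lemma~\ref{lem:marginal} to her pricing curve. A type $v$ who buys at date $t$ has $A_v=\delta(t)$ and $w(t)=A_v^{\gamma-1}$. Therefore
\[
R(v)=A_v^{\gamma-1}Q_v\le\int_0^{A_v}a^{\gamma-1}\pi(a)\,da .
\]
Build a static auction as follows. Draw $a\in(0,1)$ with density $\gamma a^{\gamma-1}$. At date $0$, serve each buyer with $A_v>a$ at her price $\pi(a)$. This is truthful by Lemma~\ref{lem:marginal}, and it is feasible because it serves a subset of the original winners. It earns at least $\gamma R(v)$ from each type. Hence $\gamma\,\Det\le\mye$.

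Next consider the optimal auction for finite supports, again with the other bids fixed. The measure $\mu$ has mass at most $1$, and it lives on at most $k$ support points, all in the winning set $W$. Write $\mu_r=\mu(\{r\})$. A bid $b\ge r$ is charged $r$ with probability $\mu_rM\le1$, where $M=M(r,b)$, at a date with $\sigma=M^{-\gamma}$. This earns $r\mu_rM^{1-\gamma}\le r\mu_r^\gamma$. By concavity, the revenue from the buyer is at most
\[
\sum_r\mu_r^\gamma\,r\Pr[v\ge r]\le k^{1-\gamma}\max_{r\in W}\,r\Pr[v\ge r].
\]
Posting the maximizing price to each buyer at date $0$ is a feasible, truthful static auction. So $\opt\le k^{1-\gamma}\mye$.

Finally, take the support $\{2,4,\dots,2^k\}$ with $\Pr[v\ge2^j]=2^{1-j}$. Then $\mye=2$, so $\Det\le2/\gamma$. Lemma~\ref{lem:er} with $C=L=2$ and $t=\ln k$ gives $\opt\ge k^{1-\gamma}/2$.
\end{proof}

\subsection{A Bulow--Klemperer Theorem}

Consider one item and i.i.d.\ buyers with a common discount function. Let $D=\sup_t\sigma(t)/\delta(t)$. In the model of \citet{DMSW23}, $D=e^T$. Write $\opt(n)$ and $\mye(n)$ for the revenues with $n$ buyers.

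\begin{theorem}\label{thm:bk}
If $N\ge Dn$, then $\opt(n)\le\mye(N)$ for every distribution. If $N<Dn$, then $\opt(n)>\mye(N)$ for some distribution.
\end{theorem}

For regular distributions, \citet{BK96} show that a second-price auction with $N+1$ buyers and no reserve earns at least $\mye(N)$. So an immediate second-price auction with $\lceil Dn\rceil+1$ buyers earns at least as much as every dynamic mechanism with $n$ buyers.

\begin{proof}
Suppose that $\rho=N/n\ge D$. Since $1\le w\le\rho$ and $\sigma\le1$, we have
\begin{equation}\label{eq:rho}
\ell(r,c)\le\sup_t\,w(t)(r-c)\le\rho\,(r-c)_+-(c-r)_+ .
\end{equation}
Write $v=v(u)$, where $u$ is uniform on $(0,1)$ and $v(\cdot)$ is nonincreasing. Let $\chi(u)$ be the virtual value of $v(u)$ for $\T=\{0\}$. Define
\[
H(x)=1-(1-x)^\rho,\qquad\psi=\chi(H^{-1}(u)).
\]
The variable $\psi$ is integrable because $H'\le\rho$. The minimum of $n$ independent copies of $H^{-1}(u)$ has the law of the minimum of $N$ uniform variables. Thus the maximum of $n$ copies of $\psi$ has mean $\mye(N)$. By Theorem~\ref{thm:upper}, it suffices to show that $\psi$ is a certificate.

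Fix $r$ with $q=\Pr[v\ge r]>0$, and let $q'=H^{-1}(q)\le q$. Let $x_0=\sup\{x:\chi(x)\ge r\}$, with $x_0=0$ if this set is empty. If $q'\le x_0$, then $\psi\ge r$ almost surely on $\{v\ge r\}$, and \eqref{eq:rho} gives $G_\psi(r)\le0$. So assume that $x_0<q'$, and put
\[
I=\int_0^{x_0}(\chi-r)\,dx,\qquad J=\int_{x_0}^q(r-\chi)\,dx .
\]
Since $\chi$ is a certificate for $\T=\{0\}$, we have $0\le J\le I$. By \eqref{eq:rho} and the substitution $u=H(x)$,
\[
G_\psi(r)\le\rho\int_{x_0}^{q'}(r-\chi)H'\,dx-\int_0^{x_0}(\chi-r)H'\,dx .
\]
The derivative $H'$ is nonincreasing, so the last integral is at least $H'(x_0)I=\rho(1-x_0)^{\rho-1}I$. On $[x_0,q]$, the function $r-\chi$ is nondecreasing and $H'\mathbf 1\{x<q'\}$ is nonincreasing. Chebyshev's integral inequality therefore bounds the first integral by $J\,(q-H(x_0))/(q-x_0)$. Finally,
\[
q-H(x_0)=(1-x_0)^\rho-(1-q)\le(1-x_0)^{\rho-1}(q-x_0).
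\]
Hence $G_\psi(r)\le\rho(1-x_0)^{\rho-1}(J-I)\le0$.

Now suppose that $N<Dn$, and choose $t$ with $n\,w(t)>N$. Let $\Pr[v\ge r]=1/r$ on $[1,L^k]$, with no mass above $L^k$. Every price earns at most $1$ from a buyer, so $\mye(N)\le N$. Apply the rule of Lemma~\ref{lem:er} to a buyer whenever all the other bids are below $L$. This is truthful and feasible, and it shows that
\[
\opt(n)\ge n\Big(1-\frac1L\Big)^nw(t)\,\frac k{k+1/\delta(t)} .
\]
The right side exceeds $N$ when $k$ and $L$ are large.
\end{proof}

\section{General Distributions}\label{sec:general}

We complete the proof of Theorem~\ref{thm:main} by passing to the limit from finite supports.

\begin{proposition}\label{prop:general}
Every distribution on $[0,\infty)$ with finite mean has a virtual value function.
\end{proposition}
\begin{proof}
Let $[x]_j=\min\{j,2^{-j}\lfloor2^jx\rfloor\}$, and let $\ph_j$ be the output of Algorithm~\ref{alg:vv} for the law of $[v]_j$. Then $\ph_j(v)=\ph_j([v]_j)$. Also, $\{v\ge r\}=\{[v]_j\ge r\}$ whenever $r=[r]_j$. For such $r$ we therefore have
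\begin{equation}\label{eq:disc}
\E[\ell(r,\ph_j(v));\,v\ge r]\le0,\qquad\text{with equality at the thresholds of }\ph_j .
\end{equation}
By Helly's selection theorem, a subsequence of $\ph_j$ converges pointwise to a nondecreasing function $\psi$ with $0\le\psi(x)\le x$. All integrands below are at least $-v$. Applying \eqref{eq:disc} at $[r]_j$, Fatou's lemma and Lemma~\ref{lem:ell}(a) show that $\psi(v)$ is a certificate. Write $G_\psi$ for $G_{\psi(v)}$.

\emph{Equality at generic levels.} Call $c\in(0,\sup\psi)$ \emph{generic} if $\psi$ takes the value $c$ at most once. All but countably many $c$ in this interval are generic. For such a $c$, let $\theta=\inf\{\psi>c\}$. Then $\psi<c$ to the left of $\theta$ and $\psi>c$ to its right. So the thresholds $\theta_j=\min\{\ph_j\ge c\}$ converge to $\theta$.

Pass to a subsequence on which always $\theta_j\le\theta$, or always $\theta_j>\theta$. On $\{v\ge\theta_j\}$ we have $\ph_j(v)\ge c$, so dominated convergence applies to the equality in \eqref{eq:disc}. In the first case it gives $G_\psi(\theta)=0$. In the second case it gives $\E[\ell(\theta,\psi(v));v>\theta]=0$, and so
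\[
0\ge G_\psi(\theta)=\E[\ell(\theta,\psi(\theta));\,v=\theta]\ge\Pr[v=\theta]\,\big(\theta-\psi(\theta)\big)\ge0 .
\]
Thus $G_\psi(\theta)=0$ in both cases. In the second case we also learn that $\psi(\theta)=\theta$ if $\theta$ is an atom.

\emph{Right-continuity.} Suppose that $\psi(x)<\psi(x+)$, and choose a generic $c$ strictly between these values. Then $\theta=x$ and the second case applies. If $x$ were an atom, we would have $\psi(x)=x\ge\psi(x+)$, a contradiction. So the right-continuous function $\ph(x)=\psi(x+)$ satisfies $\ph(v)=\psi(v)$ almost surely. It is therefore a certificate, and $0\le\ph(x)\le x$.

\emph{Equality at all thresholds.} Let $r=\min\{\ph\ge c\}$ with $c>0$, and take generic levels $c_l\uparrow c$. The points $r_l=\min\{\ph\ge c_l\}=\inf\{\psi>c_l\}$ are nondecreasing and at most $r$. Their limit $r^*$ has $\ph(r^*)\ge c_l$ for all $l$, so $r^*=r$. Each $r_l$ satisfies $G(r_l)=0$, and $\ph\ge c_1>0$ on $[r_1,\infty)$. Dominated convergence gives $G(r)=0$.
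\end{proof}

\end{document}
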